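# Semiclassical asymptotics of orthogonal polynomials for the double-well quartic weight: an elementary proof

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Bleher and Its on the polynomials orthogonal with respect to $e^{-NV(z)}$, where $V$ is an even double-well quartic, in the two-cut range $\varepsilon<n/N<\lambda_{\rm cr}-\varepsilon$. All assertions of the theorem are obtained with their original error terms. No Riemann–Hilbert problem and no equilibrium measure is used. The main step is a positivity argument showing that $t+g(R_n+R_{n+1})=O(N^{-1})$, where $R_n$ are the recurrence coefficients. This estimate determines the recurrence coefficients and the norms, and it reduces the polynomials to one scalar Schrödinger equation with a known potential.

## Contents

1. Introduction and statement of the main theorem
2. The Freud equation and the Schrödinger equation
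3. Asymptotics of $R_n$ and $h_n$
4. The Riccati equation away from the cuts
5. Completion of the proof: The turning points

Appendix A. Proof of Lemma 4.1

Appendix B. Proof of Lemma 5.1

Appendix C. Proof of Lemma 5.2

## 1. Introduction and statement of the main theorem

The local statistics of a unitary ensemble of random matrices are governed by orthogonal polynomials of large degree. For the Gaussian ensemble these are the Hermite polynomials, whose asymptotics can be read from a differential equation with explicit coefficients. For a quartic potential there is still a differential equation, but it contains the unknown recurrence coefficients. These solve the nonlinear Freud equation. In the double-well case it is easy to guess that they alternate between two slowly varying values, and the difficulty is to prove the guess.

Bleher and Its [BI] overcame this difficulty with a matrix Riemann–Hilbert problem, and they deduced sine-kernel and Airy-kernel universality for the model. Here we prove the guess directly from the Freud equation. The differential equation then does the rest.

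Let
$$V(z)=\frac{tz^2}{2}+\frac{gz^4}{4},\qquad t<0<g,$$
and let $P_n$ be the monic polynomials with
$$\int_{-\infty}^\infty P_nP_m\,e^{-NV}dz=h_n\delta_{nm}.\tag{1.1}$$
They satisfy
$$zP_n=P_{n+1}+R_nP_{n-1},\qquad R_n=h_n/h_{n-1}>0\quad(n\ge1),\qquad R_0=0.\tag{1.2}$$
The functions $\psi_n=h_n^{-1/2}P_ne^{-NV/2}$ are orthonormal on the line. We fix $\varepsilon>0$ and assume that
$$\varepsilon<\lambda<\lambda_{\rm cr}-\varepsilon,\qquad \lambda=\frac nN,\qquad \lambda_{\rm cr}=\frac{t^2}{4g}.\tag{1.3}$$

We follow the notation of [BI]. Put $\lambda'=(n+\frac12)/N$ and
$$z_{1,2}=\Big(\frac{-t\mp2\sqrt{\lambda g}}{g}\Big)^{1/2},\qquad R_n^0=\frac{-t-(-1)^n\sqrt{t^2-4\lambda g}}{2g},$$
$$U(z)=z^2\Big[\frac{(gz^2+t)^2}{4}-\lambda g\Big],\qquad U_N(z)=U(z)+\frac1N\Big(\frac t2-\frac{gz^2}{2}+gR_n^0\Big),$$
$$q=\frac{gz^2+t}{2\sqrt{\lambda'g}},\qquad r=\frac{2\sqrt{\lambda'g}-tq}{2\sqrt{\lambda'g}\,q-t}.$$
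Let $z_j^N=z_j+O(N^{-1})$ be the zero of $U_N$ nearest to $z_j$. For $z>0$ define the phase $\Theta$ by
$$\Theta=\frac{n+\frac12}{2}\Big(\frac{\sin2\phi}{2}-\phi\Big)-\frac{(-1)^n\chi}{4},\qquad \phi=\arccos q,\quad\chi=\arccos r,$$
when $|q|\le1$, and by
$$\Theta=\frac{n+\frac12}{2}\Big(\frac{\sinh2\phi}{2}-\phi\Big)-\frac{(-1)^n\chi}{4},\qquad \phi=\cosh^{-1}|q|,\quad\chi=\cosh^{-1}|r|,$$
when $|q|>1$. Finally, for small $\delta>0$ let
$$I_1=[\delta,\;z_2-\delta],\qquad I_2=[z_1+\delta,\;\delta^{-1}].$$

**THEOREM 1.1** (Bleher–Its). *Let $n,N\to\infty$ subject to (1.3). Then*
$$R_n=R_n^0+O(N^{-1}),\tag{1.4}$$
$$h_n=2\pi\sqrt{R_n^0}\,\exp\Big[\frac{Nt^2}{4g}-\frac{N\lambda}{2}\Big(1+\ln\frac g\lambda\Big)+O(N^{-1})\Big].\tag{1.5}$$
*There are constants*
$$C_n=\frac1{2\sqrt\pi}\Big(\frac g\lambda\Big)^{1/4}\big(1+O(N^{-1})\big)\tag{1.6}$$
*such that the following holds for each fixed small $\delta>0$. For $z_1+\delta<z<z_2-\delta$,*
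$$\psi_n(z)=\frac{2C_n\sqrt z}{\sqrt{\sin\phi}}\Big\{\cos\Big(\Theta+\frac\pi4\Big)+O(N^{-1})\Big\}.\tag{1.7}$$
*For $z>z_2+\delta$ with $\sigma=0$, and for $0\le z<z_1-\delta$ with $\sigma=[n/2]$,*
$$\psi_n(z)=(-1)^\sigma\frac{C_n\sqrt z}{\sqrt{\sinh\phi}}\exp\Big\{-\Theta+O\Big(\frac1{N(1+|z|)}\Big)\Big\}.\tag{1.8}$$
*For $z\in I_j$, $j=1,2$,*
$$\psi_n(z)=\frac{D_nz}{\sqrt{|w'(z)|}}\Big[(1+r_1(z))\operatorname{Ai}\big(N^{2/3}w(z)\big)+r_2(z)\operatorname{Ai}'\big(N^{2/3}w(z)\big)\Big].\tag{1.9}$$
*Here $r_1=O(N^{-1})$, $r_2=O(N^{-4/3})$, $D_n=N^{1/6}\sqrt g\,(-1)^{(2-j)[n/2]}$, and $w$ is the analytic function on $I_j$ with*
$$w(z)=\Big[\frac32\Big|\int_{z_j^N}^z\sqrt{U_N(\xi)}\,d\xi\Big|\Big]^{2/3}\qquad\text{for }(-1)^j(z-z_j^N)\ge0.\tag{1.10}$$

This is Theorem 1.1 of [BI]. There (1.9) is stated on $[z_j-\delta,z_j+\delta]$, which is contained in $I_j$ for small $\delta$. Decreasing $\delta$ enlarges all our regions, so nothing is lost by taking it small. At $z=0$, formula (1.8) is read by continuity. Throughout, $N$ is large, and the constants in $O(\cdot)$ depend only on $t,g,\varepsilon$ and on the fixed parameter ($\delta$ or $\eta$) that defines the region in question.

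The proofs known to us all use Riemann–Hilbert steepest descent. The standard one is due to Deift, Kriecherbauer, McLaughlin, Venakides and Zhou [DKMVZ]; see [Ble] for an exposition and [Bar] for the quartic weight with complex $t$. It requires the equilibrium measure, the opening of lenses, a global parametrix, local Airy parametrices, and a small-norm theory for singular integral equations. In return it covers general analytic potentials, whereas our argument is special to the even quartic. The limits of $R_n$ were also found without Riemann–Hilbert methods by Albeverio, Pastur and Shcherbina [APS], and Shcherbina [Shc] developed a perturbation theory for the string equation.

Our overall plan, first the recurrence coefficients and then the differential equation, is the one used for the weight $e^{-z^4}$ by Nevai [Nev] and by Bo and Wong [BW]. Several ingredients are also known.

- The identities of Section 2 go back to Shohat [Sho] and Freud [Fre]. In this form they are essentially those of [FIK] and [BI, §3]. In [BI] the differential equation serves only to suggest a parametrix.
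- In the variable $z^2$, formula (3.1) is the integral formula for a ladder coefficient of the semiclassical Laguerre weight [FVZ].
- The inequality in Lemma 3.1 is a comparison with the Hermite recurrence, in the spirit of Markov's monotonicity theorem for zeros.
- Extracting asymptotics of a polynomial from its Riccati equation is a familiar device; see, e.g., [MS].
- Section 5 uses the turning point method of Langer and Olver [Olv].

What we have not seen elsewhere is the argument of Section 3, which yields (1.4) and (1.5) with no asymptotic information about $P_n$. Beyond Cauchy's estimate and the maximum principle, we quote only Stirling's formula, Laplace's method, and the properties of Airy functions listed in (5.1) and (C.1).

Section 2 derives the exact identities. Section 3 proves (1.4) and (1.5), Section 4 proves (1.8) and (1.6), and Section 5 proves (1.9) and (1.7). Three calculus lemmas are proved in the appendices.

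## 2. The Freud equation and the Schrödinger equation

Put
$$\lambda_m=\frac mN,\qquad\theta_m=t+g(R_m+R_{m+1}),\qquad E_m=R_m\theta_{m-1}\theta_m,$$
and let $P_m=0$ for $m<0$. Applying (1.2) twice gives
$$z^2P_m=P_{m+2}+\frac{|t|+\theta_m}{g}\,P_m+R_{m-1}R_mP_{m-2}.\tag{2.1}$$
For $j<m$, integration by parts gives $\int P_m'P_je^{-NV}=N\int V'P_mP_je^{-NV}$. Evaluating the right side by (1.2) and (2.1), we find
$$P_m'=NR_m(\theta_m+gR_{m-1})P_{m-1}+NgR_{m-2}R_{m-1}R_mP_{m-3}.\tag{2.2}$$
Comparison of the leading coefficients gives the Freud equation, which we write in two ways:
$$\lambda_m=R_m\theta_m+gR_{m-1}R_m=R_m\theta_{m-1}+gR_mR_{m+1},\qquad m\ge1.\tag{2.3}$$
In particular $R_m(t+gR_m)\le\lambda_m$, so $R_m$ and $\theta_m$ are bounded for $m=O(N)$.

Subtract the second form of (2.3) at $m$ from the first form at $m+1$. This gives
$$R_{m+1}\theta_{m+1}=R_m\theta_{m-1}+N^{-1},\qquad R_1\theta_1=N^{-1},\tag{2.4}$$
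and multiplication by $\theta_m$ gives
$$E_{m+1}=E_m+N^{-1}\theta_m.\tag{2.5}$$
Equation (2.3) can also be written as $\lambda_m=R_m(\theta_{m-1}+\theta_m-t-gR_m)$, that is,
$$(t+2gR_m)^2=t^2-4g\lambda_m+4gR_m(\theta_{m-1}+\theta_m).\tag{2.6}$$

By (1.2), formula (2.2) is equivalent to $P_m'=NR_m[(gz^2+\theta_m)P_{m-1}-gzP_m]$. Use this for $m=n$ and $m=n-1$, and eliminate $P_{n-2}$. The result is
$$\psi_n'=N(-a\psi_n+b\psi_{n-1}),\qquad\psi_{n-1}'=N(-\tilde b\psi_n+a\psi_{n-1}),$$
where
$$a=\tfrac12V'+gR_nz,\qquad b=\sqrt{R_n}\,(gz^2+\theta_n),\qquad\tilde b=\sqrt{R_n}\,(gz^2+\theta_{n-1}).$$
By (2.3), $a^2-b\tilde b=U-E_n$. Eliminating $\psi_{n-1}$, we see that
$$\zeta=\frac{\psi_n}{z}\Big(1+\frac{\theta_n}{gz^2}\Big)^{-1/2},\tag{2.7}$$
which is a constant multiple of $b^{-1/2}\psi_n$, satisfies
$$\zeta''=\Big[N^2(U-E_n)+N\Big(\frac{ab'}{b}-a'\Big)+\frac34\Big(\frac{b'}b\Big)^2-\frac{b''}{2b}\Big]\zeta.\tag{2.8}$$

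## 3. Asymptotics of $R_n$ and $h_n$

Our aim is to show that $\theta_m=O(N^{-1})$. We treat odd $m$ by positivity and then even $m$ by a contraction. Put
$$\Lambda=\lambda_{\rm cr}-\frac\varepsilon2,\qquad z_*=\Big(\frac{|t|-2\sqrt{\Lambda g}}{g}\Big)^{1/2}>0.$$

**LEMMA 3.1.** *If $m$ is odd and $m\le\Lambda N$, then $0<N\theta_m\le8/z_*^2$.*

*Proof.* For odd $m$ put $\tau_m=\int z^{-2}\psi_m^2\,dz$. By (1.2),
$$\sqrt{R_m}\,\frac{\psi_m}{z}=\psi_{m-1}-\sqrt{R_{m-1}}\,\frac{\psi_{m-2}}{z}.$$
The two terms on the right are orthogonal, because $P_{m-2}/z$ is a polynomial of degree $m-3$. Hence $R_m\tau_m=1+R_{m-1}\tau_{m-2}$ and $R_1\tau_1=1$. Comparing with (2.4), we get
$$N\theta_m=\tau_m=\int_{-\infty}^\infty\frac{\psi_m^2}{z^2}\,dz>0\qquad\text{for all odd }m.\tag{3.1}$$

We now show that $|\psi_m(z)/z|$ is nondecreasing on $[0,z_*]$. Write $m=2l+1$, $y=z^2$ and $P_{2j+1}(z)=zp_j(y)$. For $0\le y\le z_*^2$ and $0\le j\le l$ put
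$$x=\frac{|t|}g-y\ge2\sqrt{\Lambda/g},\qquad s_j=\Big(x^2-\frac{8j}{Ng}\Big)^{1/2}>0.$$
By (2.1), the ratios $\rho_j=-p_{j+1}/p_j$ satisfy
$$\rho_j=x+\frac{\theta_{2j+1}}g-\frac{A_j}{\rho_{j-1}},\qquad A_j=R_{2j}R_{2j+1},$$
where the last term is absent for $j=0$. Since the odd-indexed $\theta$'s are positive, (2.3) gives
$$A_j\le\frac{2j}{Ng}=\frac{x^2-s_j^2}{4}.$$
We claim that, with primes denoting $d/dy$,
$$\rho_j\ge\frac{x+s_j}{2},\qquad0<-\frac{\rho_j'}{\rho_j}\le\frac1{s_j}.\tag{3.2}$$
This is clear for $j=0$. Suppose it holds for $j-1$. Since $s_{j-1}>s_j$, we have $A_j/\rho_{j-1}\le(x-s_j)/2$, which gives the first inequality. The second follows from
$$0<-\rho_j'=1+\frac{A_j}{\rho_{j-1}}\Big(-\frac{\rho_{j-1}'}{\rho_{j-1}}\Big)\le1+\frac{x-s_j}{2s_j}\le\frac{\rho_j}{s_j}.$$

Summing (3.2) over $j<l$, we obtain
$$-\frac{p_l'}{p_l}\le\sum_{j<l}\frac1{s_j}\le\int_0^{Ngx^2/8}\Big(x^2-\frac{8\xi}{Ng}\Big)^{-1/2}d\xi=\frac{Ngx}{4}=-\frac N2\frac{dV}{dy}.$$
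Thus $|p_l|e^{-NV/2}$ is nondecreasing, as asserted.

Consequently the integral of $\psi_m^2/z^2$ over $[0,z_*/2]$ is at most its integral over $[z_*/2,z_*]$. Therefore
$$\tau_m\le2\int_{|z|\ge z_*/2}\frac{\psi_m^2}{z^2}\,dz\le\frac8{z_*^2}.\qquad\square$$

**LEMMA 3.2.** *For $0\le m\le n+1$ we have $\theta_m=O(N^{-1})$. For $1\le m\le n+1$ we have $E_m=O(N^{-2})$.*

*Proof.* Let $m\le\Lambda N$ be odd. By (2.4) and Lemma 3.1, $1\le R_m\tau_m\le C$ for a constant $C$. The definition of $E_m$ gives
$$N^{-1}\theta_{m-1}=\frac{E_m}{R_m\tau_m}.\tag{3.3}$$
Two applications of (2.5) now give, for $m\ge3$,
$$E_{m-2}=\Big(1-\frac1{R_m\tau_m}\Big)E_m-\frac{\tau_{m-2}}{N^2}.$$
Hence $|E_{m-2}|\le\gamma|E_m|+O(N^{-2})$, with $\gamma=1-C^{-1}<1$.

Iterate downward from the largest odd $M\le\Lambda N$, where $E_M=O(1)$. This gives
$$E_m=O(\gamma^{(M-m)/2})+O(N^{-2}).$$
If $m\le n+2$, then $M-m\ge\varepsilon N/2-4$, so $E_m=O(N^{-2})$. By (3.3), $\theta_{m-1}=O(N^{-1})$. Together with Lemma 3.1 this bounds every $\theta_m$ with $m\le n+1$, and hence every $E_m$ in the stated range. $\square$

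*Proof of (1.4).* Put $d_m=t+2gR_m$. By (2.6) and Lemma 3.2, for $m\le n+1$,
$$d_m^2=t^2-4g\lambda_m+O(N^{-1}),\qquad d_m+d_{m+1}=2\theta_m=O(N^{-1}).$$
The first relation keeps $d_m$ away from zero, and the second then forces its sign to alternate. Since $d_0=t<0$,
$$t+2gR_m=-(-1)^m\sqrt{t^2-4g\lambda_m}+O(N^{-1}),\qquad0\le m\le n+1.\tag{3.4}$$
The case $m=n$ is (1.4). $\square$

*Proof of (1.5).* Let $k=[n/2]$, and let $m$ run over $2,4,\dots,2k$. The two forms of (2.3) give
$$\frac{h_mh_{m+1}}{h_{m-2}h_{m-1}}=(R_{m-1}R_m)(R_mR_{m+1})=\frac{\lambda_m^2}{g^2}(1-\omega_m\theta_m)(1-\omega_m\theta_{m-1}),$$
where
$$\omega_m=\frac{R_m}{\lambda_m}=\frac1{gR_{m+1}+\theta_{m-1}}.$$
By (3.4), $gR_{m+1}\ge|t|/2$, and also $g(R_{m+1}-R_{m-1})=\theta_m-\theta_{m-1}=O(N^{-1})$. Hence $\omega_m=O(1)$ and $\omega_m-\omega_{m-2}=O(N^{-1})$.

By (2.5), Lemma 3.2 and summation by parts,
$$\sum_m\ln\big[(1-\omega_m\theta_m)(1-\omega_m\theta_{m-1})\big]=-N\sum_m\omega_m(E_{m+1}-E_{m-1})+O(N^{-1})=O(N^{-1}).$$
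Multiplying over $m$, we conclude that
$$h_{2k}h_{2k+1}=h_0h_1\,(k!)^2\Big(\frac2{Ng}\Big)^{2k}\big(1+O(N^{-1})\big).$$
Laplace's method at the two minima $z=\pm\sqrt{|t|/g}$ gives
$$h_0h_1=\frac{4\pi}{Ng}\,e^{Nt^2/(2g)}\big(1+O(N^{-1})\big).$$
By Stirling's formula,
$$h_{2k}h_{2k+1}=4\pi^2\Big(\frac{\lambda_{2k}}g\Big)^{2k+1}e^{-2k+Nt^2/(2g)}\big(1+O(N^{-1})\big).$$

If $n=2k$, we use $h_n^2=h_nh_{n+1}/R_{n+1}$ and $gR_nR_{n+1}=\lambda+O(N^{-1})$. If $n=2k+1$, we use $h_n^2=R_nh_{n-1}h_n$ and $\lambda_{2k}^n=e^{-1}\lambda^n(1+O(N^{-1}))$. In both cases
$$h_n^2=4\pi^2R_n^0\Big(\frac{\lambda}{eg}\Big)^ne^{Nt^2/(2g)}\big(1+O(N^{-1})\big),$$
which is (1.5). $\square$

## 4. The Riccati equation away from the cuts

Lemma 3.2 has two further consequences.

First, for each fixed $\eta>0$ and complex $z$ with $\eta\le|z|\le\eta^{-1}$, we have $b'/b=2/z+O(N^{-1})$. Moreover $2a/z-a'=t/2-gz^2/2+gR_n$. So, by (1.4), equation (2.8) becomes
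$$\zeta''=\big(N^2U_N+O(1)\big)\zeta,\qquad\eta\le|z|\le\eta^{-1}.\tag{4.1}$$

Second, we can locate the zeros of $P_n$. With $k=[n/2]$, write
$$P_n(z)=z^{n-2k}\prod_{i=1}^k(z^2-y_i).\tag{4.2}$$
By (2.1), the $y_i$ are the eigenvalues of a symmetric tridiagonal matrix. Its diagonal entries are $(|t|+\theta_m)/g=|t|/g+O(N^{-1})$. Its off-diagonal entries are $\sqrt{R_{m-1}R_m}\le\sqrt{\lambda/g}+O(N^{-1})$, by (2.3). Hence the $y_i$ lie within $O(N^{-1})$ of $[z_1^2,z_2^2]$, and the nonzero zeros of $P_n$ lie within $O(N^{-1})$ of
$$K=[-z_2,-z_1]\cup[z_1,z_2].$$

We now introduce the comparison function. Let $z_j'=z_j+O(N^{-1})$ be given by the formula for $z_j$ with $\lambda'$ in place of $\lambda$, so that $q(z_j')=(-1)^j$. Take the branch of $\sqrt{q^2-1}$ that is analytic off $[-1,1]$ and asymptotic to $q$. Put
$$\mu=z\sqrt{\lambda'g}\,\sqrt{q^2-1},\qquad\alpha=\frac{(-1)^n}{2}\sqrt{t^2-4\lambda'g}.$$
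Then
$$U_N=\mu^2-s^*,\qquad s^*=-N^{-1}\Big(\frac t2+gR_n^0\Big)=\frac\alpha N+O(N^{-2}).\tag{4.3}$$
Define $\beta>1$ by $\beta+\beta^{-1}=|t|/\sqrt{\lambda'g}$, and set
$$u=q+\sqrt{q^2-1},\qquad v=\frac{1+\beta u}{u+\beta},$$
$$S=\frac{N\lambda'}{2}\Big(q\sqrt{q^2-1}-\ln u\Big)-\frac{(-1)^n}{4}\ln v,\qquad\Phi=z^{1/2}(q^2-1)^{-1/4}e^{-S}.$$
We take the real branch of $S$ and the positive branch of $\Phi$ for $z>z_2'$, and continue them through the upper half-plane.

**LEMMA 4.1.** *We have $S'=N\mu-\alpha/(2\mu)$. For $z>0$, $\operatorname{Re}S=\Theta$ outside $[z_1',z_2']$, and $S=i\Theta$ on the upper side of $[z_1',z_2']$. In particular, $\operatorname{Re}S(z_1')=S(z_2')=0$.*

The computation is in Appendix A. Since $\Phi$ is a constant multiple of $z\mu^{-1/2}e^{-S}$, the lemma shows that
$$\frac{\Phi'}{\Phi}=-N\mu+\frac{\alpha-\mu'}{2\mu}+\frac1z.\tag{4.4}$$

**THEOREM 4.2.** *For each fixed $\eta>0$ and all complex $z$ with $\operatorname{dist}(z,K)\ge\eta$,*
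$$\Delta(z):=\frac{\psi_n'}{\psi_n}-\frac{\Phi'}{\Phi}=O\Big(\frac1{N(1+|z|)^3}\Big).$$

*Proof.* We may take $\eta$ small. Consider first the connected compact set
$$\Omega_\eta=\{z:\ \eta\le|z|\le\eta^{-1},\ \operatorname{dist}(z,K)\ge\eta\}.$$
Each estimate below holds for every small $\eta$, so Cauchy's estimate allows us to differentiate it.

By the location of the zeros, the function
$$f=\frac{\zeta'}{N\zeta}=\frac{P_n'}{NP_n}-\frac{V'}2-\frac1{Nz}+O(N^{-2})$$
is analytic and uniformly bounded on $\Omega_\eta$. By (4.1) and (4.3), it satisfies the Riccati equation
$$f^2-\mu^2=-\frac{\alpha+f'}{N}+O(N^{-2}).\tag{4.5}$$
The right side is $O(N^{-1})$, and $|\mu|$ is bounded below on $\Omega_\eta$. So $f=\pm\mu+O(N^{-1})$, with one sign throughout $\Omega_\eta$.

At $z=\eta^{-1}$ the term $-V'/2$ dominates, and $f<0<\mu$. Thus $f=-\mu+O(N^{-1})$ and $f'=-\mu'+O(N^{-1})$. Dividing (4.5) by $f-\mu$ gives
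$$f+\mu=\frac{\alpha-\mu'}{2N\mu}+O(N^{-2}).$$
By (2.7) and (4.4), this says that $\Delta=O(N^{-1})$ on $\Omega_\eta$.

It remains to include $0$ and $\infty$. Near $0$ we have $\mu=-\frac12\sqrt{t^2-4\lambda'g}\;z+O(z^3)$. So (4.4) has residue $(1-(-1)^n)/2$ there, the same as $\psi_n'/\psi_n$, and $\Delta$ is analytic at $0$.

Near $\infty$, for fixed $N$, we have $\mu=V'/2-\lambda'/z+O(z^{-3})$. So (4.4) and $\psi_n'/\psi_n$ both equal $-NV'/2+n/z+O(z^{-3})$.

Therefore $\Delta$ and $z^3\Delta$ are analytic on the part of the Riemann sphere where $\operatorname{dist}(z,K)\ge\eta$. Both are $O(N^{-1})$ on its boundary, which lies in $\Omega_\eta$. The maximum principle completes the proof. $\square$

*Proof of (1.8) and (1.6).* Define $C_n=\lim_{z\to+\infty}\psi_n/\Phi$. Let $z>0$ be in the region of (1.8). Integrating $\Delta$ along the vertical ray from $z$ to $\infty$ gives
$$|\psi_n(z)|=C_n|\Phi(z)|\exp O\big(N^{-1}(1+z)^{-2}\big).$$
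By Lemma 4.1, $|\Phi|=\sqrt{z/\sinh\phi}\;e^{-\Theta}$. By (4.2), the sign of $\psi_n(z)$ is $(-1)^\sigma$. This proves (1.8), with a slightly better error term.

To evaluate $C_n$, let $z\to+\infty$. Then $u\sim2q\sim\sqrt{g/\lambda'}\,z^2$, $v\to\beta$, and
$$\frac{\lambda'}2\,q\sqrt{q^2-1}=\frac V2+\frac{t^2}{8g}-\frac{\lambda'}4+o(1).$$
Comparing $\Phi$ with $\psi_n\sim h_n^{-1/2}z^ne^{-NV/2}$, we get
$$C_n^{-2}=2h_n\Big(\frac g{\lambda'}\Big)^{(2n-1)/4}\beta^{(-1)^n/2}\exp\Big(\frac n2+\frac14-\frac{Nt^2}{4g}\Big).$$
Now insert (1.5), and use
$$R_n^0\,\beta^{(-1)^n}=\sqrt{\lambda/g}+O(N^{-1}),\qquad(\lambda/\lambda')^{n/2}=e^{-1/4}+O(N^{-1}).$$
The result is $C_n^{-2}=4\pi\sqrt{\lambda/g}\,(1+O(N^{-1}))$, which is (1.6). $\square$

## 5. Completion of the proof: The turning points

We have (4.1) on $I_j$, and Section 4 supplies its initial data at the end of $I_j$ where $U_N>0$. We solve the equation from that end. We use the classical formulas [Olv, Ch. 11], valid as $x\to+\infty$:
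$$\begin{aligned}\operatorname{Ai}(x)&=\frac{e^{-\frac23x^{3/2}}}{2\sqrt\pi\,x^{1/4}}\big(1+O(x^{-3/2})\big),\qquad\frac{\operatorname{Ai}'(x)}{\operatorname{Ai}(x)}=-x^{1/2}\big(1+O(x^{-3/2})\big),\\ \operatorname{Ai}(-x)&=\frac1{\sqrt\pi\,x^{1/4}}\Big[\cos\Big(\frac23x^{3/2}-\frac\pi4\Big)+O(x^{-3/2})\Big],\qquad\operatorname{Ai}'(-x)=O(x^{1/4}).\end{aligned}\tag{5.1}$$

The next two lemmas are proved in Appendices B and C. The first describes the change of variable, and the second is a stability statement for the Airy equation.

**LEMMA 5.1.** *The function (1.10) extends analytically to $I_j$ and satisfies $ww'^2=U_N$. It and its first three derivatives are bounded, and $(-1)^jw'$ is bounded below by a positive constant. For $z\in I_j$ with $|z-z_j|\ge\delta$,*
$$\frac23N|w(z)|^{3/2}=\begin{cases}\Theta(z)+O(N^{-1})&\text{if }w(z)>0,\\-\Theta(z)+O(N^{-1})&\text{if }w(z)<0\text{ and }j=2.\end{cases}\tag{5.2}$$

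**LEMMA 5.2.** *Let $[X_-,X]$ be an interval with $X_-<0$, $X_-=O(N^{2/3})$ and $X\asymp N^{2/3}$. Suppose that on this interval*
$$W''=(x+\rho(x))W,\qquad\rho=O(N^{-4/3}),$$
*with $\rho$ continuous, and that*
$$W(X)=\operatorname{Ai}(X)\big(1+O(N^{-1})\big),\qquad W'(X)=\operatorname{Ai}'(X)\big(1+O(N^{-1})\big).$$
*Then $W=(1+r_1)\operatorname{Ai}+r_2\operatorname{Ai}'$ on $[X_-,X]$, with $r_1=O(N^{-1})$ and $r_2=O(N^{-4/3})$.*

*Proof of (1.9).* On $I_j$ put
$$x=N^{2/3}w(z),\qquad W(x)=D_n^{-1}|w'(z)|^{1/2}\zeta(z).$$
By (4.1) and Lemma 5.1, $d^2W/dx^2=(x+O(N^{-4/3}))W$.

Let $z=\delta$ if $j=1$ and $z=\delta^{-1}$ if $j=2$, and let $X\asymp N^{2/3}$ be the corresponding value of $x$. We check the initial conditions of Lemma 5.2 at this point. Since $|\mu|=z\sqrt{\lambda'g}\sinh\phi$, formulas (1.6) and (4.3) give
$$\frac{C_n\sqrt z}{\sqrt{\sinh\phi}}=\frac{\sqrt g\,z}{2\sqrt\pi\,|U_N|^{1/4}}\big(1+O(N^{-1})\big),\qquad|U_N|^{1/4}=|w|^{1/4}|w'|^{1/2}.\tag{5.3}$$
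Hence, by (1.8), (2.7) and (5.2),
$$W(X)=\frac{e^{-\frac23X^{3/2}}}{2\sqrt\pi\,X^{1/4}}\big(1+O(N^{-1})\big).$$
By Theorem 4.2, $\zeta'/\zeta=-N\mu+O(1)$ at this point. Both $\mu$ and $w'$ have the sign $(-1)^j$, so $\mu/w'=\sqrt w\,(1+O(N^{-1}))$. It follows that
$$\frac{W'(X)}{W(X)}=-X^{1/2}\big(1+O(N^{-1})\big).$$

By (5.1), Lemma 5.2 applies. Finally $\psi_n=z\zeta\,(1+O(N^{-1}))$ on $I_j$, and this factor can be absorbed into $r_1$ and $r_2$. This proves (1.9). $\square$

*Proof of (1.7).* Use (1.9) with $j=2$. For $z_1+\delta<z<z_2-\delta$ we have $-x\asymp N^{2/3}$. So (5.1) and (5.2) give
$$\psi_n(z)=\frac{\sqrt g\,z}{\sqrt\pi\,|U_N|^{1/4}}\Big[\cos\Big(-\Theta-\frac\pi4\Big)+O(N^{-1})\Big].$$
In this region $|\mu|=z\sqrt{\lambda'g}\sin\phi$, so (5.3) holds with $\sin\phi$ in place of $\sinh\phi$. This gives (1.7) and completes the proof of Theorem 1.1. $\square$

## Appendix A. Proof of Lemma 4.1

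From $q=\frac12(u+u^{-1})$ and $-t=\sqrt{\lambda'g}\,(\beta+\beta^{-1})$ we obtain
$$gz^2=2\sqrt{\lambda'g}\,q-t=\sqrt{\lambda'g}\;\frac{(u+\beta)(1+\beta u)}{\beta u},\qquad r=\frac12(v+v^{-1}).$$
Since $q'=z\sqrt{g/\lambda'}$, we have $u'/u=gz^2/\mu$. Therefore
$$\frac{v'}{v}=\frac{(\beta^2-1)u'}{(u+\beta)(1+\beta u)}=\frac{\sqrt{t^2-4\lambda'g}}{\mu},$$
and
$$\frac{\lambda'}2\Big(q\sqrt{q^2-1}-\ln u\Big)'=\lambda'q'\sqrt{q^2-1}=\mu.$$
These two identities give the formula for $S'$.

The Möbius map $u\mapsto v$ fixes $\pm1$. It preserves the unit circle, its exterior, and the upper half-plane. For $z>0$ outside $[z_1',z_2']$ we therefore have $|u|=e^\phi$, $|v|=e^\chi$ and $q\sqrt{q^2-1}=\frac12\sinh2\phi$. On the upper side of $[z_1',z_2']$ we have $u=e^{i\phi}$, $v=e^{i\chi}$ and $q\sqrt{q^2-1}=\frac i2\sin2\phi$. Substitution into $S$ proves the remaining statements. $\square$

## Appendix B. Proof of Lemma 5.1

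For small real $s$, the polynomial $\mu^2-s$ has exactly one zero $z_j(s)$ on $I_j$, and this zero is simple. Thus
$$\mu^2(z)-s=(-1)^j(z-z_j(s))\,G(z,s),$$
where $G$ is positive and analytic. Since $\lambda'$ stays in a compact subset of $(0,\lambda_{\rm cr})$, the functions $G$, $1/G$, $z_j(s)$ and their derivatives of any fixed order are uniformly bounded.

Put
$$F(z,s)=\Big|\int_{z_j(s)}^z|\mu^2(\xi)-s|^{1/2}d\xi\Big|=|z-z_j(s)|^{3/2}H(z,s),$$
where
$$H(z,s)=\int_0^1\Big[\nu\,G\big(z_j(s)+\nu(z-z_j(s)),\,s\big)\Big]^{1/2}d\nu.$$
The function $H$ is positive and analytic, with uniform bounds. By (4.3), $z_j^N=z_j(s^*)$ and
$$w(z)=(-1)^j(z-z_j^N)\Big(\frac32H(z,s^*)\Big)^{2/3}.$$
This is analytic on $I_j$ and satisfies $\frac23|w|^{3/2}=F(z,s^*)$. Hence $ww'^2=U_N$, and $w'^2=G/(\frac32H)^{2/3}$ is bounded below. This proves the first part of the lemma.

For $|z-z_j|\ge\delta$, the factorization shows that $F$ is smooth in $s$, with bounded derivatives. In computing $\partial_sF$, the moving endpoint contributes nothing, because the integrand vanishes there. Taylor's formula at $s=0$, together with $s^*=\alpha/N+O(N^{-2})$, gives
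$$NF(z,s^*)=\int\Big(N|\mu|\mp\frac{\alpha}{2|\mu|}\Big)|d\xi|+O(N^{-1}).$$
The integral is over the segment between $z_j'$ and $z$, and the upper sign applies when $w(z)>0$.

If $w(z)>0$, then $\mu=(-1)^j|\mu|$ on the segment. By Lemma 4.1, the integral equals $\int_{z_j'}^zS'\,d\xi=\Theta(z)$.

If $w(z)<0$ and $j=2$, then $\mu=i|\mu|$ on the upper side of the segment. The integral equals $-i\int_z^{z_2'}S'\,d\xi=iS(z)=-\Theta(z)$. This proves (5.2). $\square$

## Appendix C. Proof of Lemma 5.2

Put $\langle x\rangle=1+|x|$, $e(x)=\exp(-\frac23\max(x,0)^{3/2})$ and $A(x)=\langle x\rangle^{-1/4}e(x)$. On the real line, the standard Airy functions satisfy [Olv, Ch. 11]
$$\begin{gathered}|\operatorname{Ai}|+\langle x\rangle^{-1/2}|\operatorname{Ai}'|\le CA,\qquad|\operatorname{Bi}|+\langle x\rangle^{-1/2}|\operatorname{Bi}'|\le\frac{C\langle x\rangle^{-1/4}}{e(x)},\\ \operatorname{Ai}\operatorname{Bi}'-\operatorname{Ai}'\operatorname{Bi}=\frac1\pi.\end{gathered}\tag{C.1}$$
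The last two relations imply the reverse bound
$$A\le C\big(|\operatorname{Ai}|+\langle x\rangle^{-1/2}|\operatorname{Ai}'|\big).\tag{C.2}$$

Write $W=c_1\operatorname{Ai}+c_2\operatorname{Bi}$, where
$$c_1=\pi(W\operatorname{Bi}'-W'\operatorname{Bi}),\qquad c_2=\pi(W'\operatorname{Ai}-W\operatorname{Ai}').$$
Then $c_1'=-\pi\rho W\operatorname{Bi}$ and $c_2'=\pi\rho W\operatorname{Ai}$. The initial conditions give
$$c_1(X)=1+O(N^{-1}),\qquad c_2(X)=O(N^{-1})\,e(X)^2.$$

Let $L=\max|W|/A$, taken over $[X_-,X]$. Integrating from $X$, we get
$$|c_1(x)-1|\le\frac CN+\frac{CL}{N^{4/3}}\int_{X_-}^X\langle\xi\rangle^{-1/2}d\xi\le\frac{C(1+L)}{N},$$
$$|c_2(x)|\le\frac CN\,e(X)^2+\frac{CL}{N^{4/3}}\int_x^\infty A(\xi)^2d\xi\le\frac{C(1+L)}{N^{4/3}}\langle x\rangle^{1/2}e(x)^2.$$
The last step uses two facts.

- We have $\int_x^\infty A^2\le C\langle x\rangle^{1/2}e(x)^2$. This is immediate for $x\le0$. For $x>0$ it follows from $e(\xi)\le e(x)e(\xi-x)$, $\xi\ge x$.
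- We have $e(X)^2\le CN^{-1/3}\langle x\rangle^{1/2}e(x)^2$. For $x\ge X/2$ this holds because $\langle x\rangle^{1/2}\asymp N^{1/3}$. For $x<X/2$, the ratio $e(X)/e(x)$ is exponentially small in $N$.

Consequently,
$$|W-\operatorname{Ai}|\le C(1+L)\big(N^{-1}|\operatorname{Ai}|+N^{-4/3}\langle x\rangle^{1/2}A\big).\tag{C.3}$$
Since $\langle x\rangle^{1/2}=O(N^{1/3})$, this gives $L\le C+C(1+L)/N$. Hence $L=O(1)$. By (C.2) and (C.3),
$$|W-\operatorname{Ai}|\le C\big(N^{-1}|\operatorname{Ai}|+N^{-4/3}|\operatorname{Ai}'|\big).$$
The lemma follows on taking
$$(r_1,r_2)=\frac{(W-\operatorname{Ai})\,\big(N^{-2}\operatorname{Ai},\;N^{-8/3}\operatorname{Ai}'\big)}{N^{-2}\operatorname{Ai}^2+N^{-8/3}(\operatorname{Ai}')^2}.\qquad\square$$
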